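\documentclass[reqno]{amsart}

\numberwithin{equation}{section}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nR}{\mathbb{R}}
\newcommand{\nZ}{\mathbb{Z}}
\newcommand{\nP}{\mathbb{P}}
\newcommand{\Bes}{B^{-1}_{\infty,\infty}}
\newcommand{\hBes}{\dot B^{-1}_{\infty,\infty}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The space $B^{-1}_{\infty,\infty}$ and one Duhamel step]
{The space $B^{-1}_{\infty,\infty}$, one Duhamel step, and 3D NSE}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Farhat, Gruji\'c and Leitmeyer proved that a mild $L^\infty$ solution of the 3D NSE
cannot blow up while it stays small in $B^{-1}_{\infty,\infty}$. We deduce this from one
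application of Duhamel's formula in $L^\infty$, on a time interval whose length is set by
the supremum being estimated. The proof uses no analyticity, sparseness, paraproducts or
higher regularity of the solution.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Consider the 3D Navier-Stokes equations (NSE) on $\nR^3$, with unit viscosity
and no force,
\[
 u_t+\dv (u\otimes u)+\nabla p=\Delta u, \qquad \dv u=0,
\]
for a velocity $u$ and a pressure $p$.

\medskip

Escauriaza, Seregin and \v Sver\'ak \cite{ESS03} showed that a Leray solution is regular
if it is bounded in the critical space $L^3$. In the much larger space $\Bes$, regularity
is known under a smallness assumption. Such criteria were obtained by Cannone and Planchon
\cite{CP02} and by May \cite{Ma03} for mild solutions with some global integrability, and
by Cheskidov and Shvydkoy \cite{ChSh10} for Leray solutions. Farhat, Gruji\'c and
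Leitmeyer \cite{FGL17} removed the integrability assumption. Their proof passes from the
Besov norm to sparseness of super-level sets, and then follows \cite{Gr13} in combining
spatial analyticity with the harmonic measure maximum principle.

\medskip

Hmidi and Li \cite{HL17} later gave a short Littlewood-Paley proof, which is close in
method to \cite{Ma03}. They estimate the nonlinearity with Bony's paraproduct, and
propagate the $\dot B^{3/2}_{\infty,\infty}$-norm one frequency at a time. This requires
knowing first that the solution is smooth, and returning afterwards from the higher norm
to a continuation criterion.

\medskip

The purpose of this note is to prove the theorem of \cite{FGL17}, stated next, without
leaving $L^\infty$.

\begin{theorem}\label{main}
There is an absolute constant $m_0>0$ with the following property. Let $0<T<\infty$, and
let $u$ be the mild solution of the 3D NSE on $[0,T)$ with divergence-free initial datum
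$u_0\in L^\infty$. If
\[
 \sup_{t\in(T-\epsilon,T)}\|u(t)\|_{\Bes}\le m_0
\]
for some $0<\epsilon<T$, then $u$ remains bounded as $t\uparrow T$, and it extends as a
mild solution beyond $T$.
\end{theorem}

Here is the idea. Let $N$ be the supremum of $|u|$ up to some time before $T$, and look
back from any given time by an amount $\tau$. The nonlinearity contributes
$O(\tau^{1/2}N^2)$ to Duhamel's formula, and the heat flow contributes
$O(\tau^{-1/2}m_0)$. If $\tau$ is a small multiple of $N^{-2}$ and $m_0$ is small, these
add up to at most $\frac34N$. So $N$ is determined by the first $\tau$ units of time,
during which the solution can at most double. The only product estimate involved is
$|u\otimes u|=|u|^2$, and no derivative of $u$ is ever estimated.

\medskip

The two linear bounds just used are classical, and the time scale $N^{-2}$ goes back to
Leray \cite{Le34}. The closest earlier argument is that of Albritton and Bradshaw
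\cite{AB22}, who replaced analyticity and harmonic measure by heat decay and Duhamel's
formula. They show that the norm of a solution that is sparse, in space or in frequency,
drops within its guaranteed existence time. Theorem \ref{main} could also be reached by
combining their frequency version with the escape times used in \cite{BG17,FGL17};
Remark \ref{single} is in that spirit. The simplification made here is to look backward,
with a time step determined by the unknown supremum. The estimate then closes on itself,
with no sparseness parameters, no selection of special times, and no continuity argument.
Local existence is needed only at the end, to continue a bounded solution.

\medskip

Sections 2 and 3 recall the standard bounds for the two terms of Duhamel's formula, with
proofs, so that the note is self-contained. Section 4 gives the proof of Theorem
\ref{main}, followed by three variants of its hypothesis.

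\section{Advection}

\noindent Vectors and matrices carry the Euclidean norm, and $\nP$ is the Leray projector.
The heat semigroup is $e^{\tau\Delta}f=G_\tau*f$, where
$G_\tau(x)=(4\pi\tau)^{-3/2}e^{-|x|^2/4\tau}$. It does not increase the $L^\infty$-norm,
and by scaling,
\begin{equation}\label{gauss}
 \|\nabla^kG_\tau\|_1=C_k\,\tau^{-k/2}.
\end{equation}

\begin{definition}
A \emph{mild solution} on $[0,T)$ is a vector field $u$, bounded on $\nR^3\times[0,t_1]$
for every $t_1<T$, such that
\begin{equation}\label{duhamel}
 u(t)=e^{(t-s)\Delta}u(s)-\int_s^te^{(t-\sigma)\Delta}\,\nP\dv(u\otimes u)(\sigma)\,d\sigma,
 \qquad 0\le s\le t<T.
\end{equation}
(The case $s=0$ implies the others, by the semigroup property.)
\end{definition}

The next two lemmas are the basis of the $L^\infty$-theory; see, e.g.,
\cite{GIM99,KNSS09}.

\begin{lemma}\label{oseen}
There is an absolute constant $B>0$ such that, for all bounded matrix fields $F$ and all
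$\tau>0$,
\[
 \|e^{\tau\Delta}\,\nP\dv F\|_\infty\le \tfrac12 B\,\tau^{-1/2}\|F\|_\infty .
\]
\end{lemma}

\begin{proof}
We have $\nP=I+\nabla(-\Delta)^{-1}\dv$ and
$(-\Delta)^{-1}e^{\tau\Delta}=\int_\tau^\infty e^{r\Delta}\,dr$. Hence
$e^{\tau\Delta}\nP\dv$ is convolution with the kernel
\[
 \delta_{ij}\,\partial_kG_\tau+\int_\tau^\infty\partial_i\partial_j\partial_kG_r\,dr ,
\]
whose $L^1$-norm is $O(\tau^{-1/2})$ by \eqref{gauss}.
\end{proof}

Inserting this in \eqref{duhamel}, we see that if $|u|\le N$ on $\nR^3\times[s,t]$, then
\begin{equation}\label{step}
 \|u(t)\|_\infty\le\|e^{(t-s)\Delta}u(s)\|_\infty+B\,(t-s)^{1/2}N^2 .
\end{equation}

\begin{lemma}\label{local}
If $\|u(s)\|_\infty\le L$, then the mild solution exists, is unique, and is bounded by
$2L$ on $[s,s+(8BL)^{-2}]$. In particular, a mild solution that remains bounded as
$t\uparrow T$ extends beyond $T$.
\end{lemma}

\begin{proof}
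Consider the fields bounded by $2L$ on this time interval. By Lemma \ref{oseen}, the
right-hand side of \eqref{duhamel} maps them to fields bounded by $\frac32L$, with
Lipschitz constant at most $\frac12$. So it has a fixed point. The same Lipschitz
estimate, on successive short intervals, gives uniqueness among all bounded solutions.
For the last claim, restart the solution at a time $s$ close enough to $T$.
\end{proof}

\section{Diffusion}

\noindent Fix a smooth function $\chi$ with $\chi(\xi)=1$ for $|\xi|\le1$ and
$\chi(\xi)=0$ for $|\xi|\ge2$. A tempered distribution $f$ is the sum of its
Littlewood-Paley blocks $f_0=\chi(D)f$ and
$f_j=\bigl(\chi(2^{-j}D)-\chi(2^{1-j}D)\bigr)f$, $j\ge1$, and
\[
 \|f\|_{\Bes}=\sup_{j\ge0}\,2^{-j}\|f_j\|_\infty .
\]
(For the homogeneous version, see Remark \ref{homog}.)

\medskip

The following lemma is one half of the textbook fact that
$\sup_{0<\tau\le1}\tau^{1/2}\|e^{\tau\Delta}f\|_\infty$ is an equivalent norm on $\Bes$;
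see \cite[Chapter 5]{LR02}. If that expression is taken as the definition of the norm,
this section can be skipped.

\begin{lemma}\label{heat}
There is an absolute constant $A>0$ such that
\[
 \|e^{\tau\Delta}f\|_\infty\le A\,\tau^{-1/2}\|f\|_{\Bes},\qquad 0<\tau\le1 .
\]
\end{lemma}

\begin{proof}
Take a Schwartz function $h$ with $\hat h(\xi)=-|\xi|^{-2}$ for $\frac14\le|\xi|\le4$, and
put $h_j=2^{3j}h(2^j\,\cdot)$. For $j\ge1$ we have
$e^{\tau\Delta}f_j=4^{-j}(\Delta G_\tau)*h_j*f_j$, so \eqref{gauss} gives
$\|e^{\tau\Delta}f_j\|_\infty\le C\tau^{-1}4^{-j}\|f_j\|_\infty$. Use this bound when
$2^j>\tau^{-1/2}$, and $\|e^{\tau\Delta}f_j\|_\infty\le\|f_j\|_\infty$ otherwise. Then
\[
 \|e^{\tau\Delta}f\|_\infty
 \le\Bigl(\sum_{2^j\le\tau^{-1/2}}2^j+\frac C\tau\sum_{2^j>\tau^{-1/2}}2^{-j}\Bigr)\|f\|_{\Bes}
 \le(2+2C)\,\tau^{-1/2}\|f\|_{\Bes}. \qedhere
\]
\end{proof}

\section{Proof of the theorem and some variants}

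\begin{proof}[Proof of Theorem \ref{main}]
Set $m_0=\frac1{8AB}$. Let $T-\epsilon<t_0<t_1<T$ and
$N=\sup_{t_0\le t\le t_1}\|u(t)\|_\infty<\infty$. We claim that
\begin{equation}\label{bound}
 N\le\max\Bigl\{2\|u(t_0)\|_\infty,\ \frac1{2B}\Bigr\}.
\end{equation}
We may assume that $N>\frac1{2B}$, so that $\tau=(2BN)^{-2}<1$. For $t\in[t_0,t_1]$, apply
\eqref{step} with $s=\max\{t_0,\,t-\tau\}$:
\[
 \|u(t)\|_\infty\le\|e^{(t-s)\Delta}u(s)\|_\infty+\frac N2 .
\]
If $s=t_0$, the first term on the right is at most $\|u(t_0)\|_\infty$. Otherwise
$t-s=\tau$, and by Lemma \ref{heat} it is at most $A\tau^{-1/2}m_0=N/4$. Taking the
supremum over $t$ gives
\[
 \frac N2\le\max\Bigl\{\|u(t_0)\|_\infty,\ \frac N4\Bigr\},
\]
and \eqref{bound} follows. This bound does not depend on $t_1$. Hence $u$ remains bounded
as $t\uparrow T$, and it extends beyond $T$ by Lemma \ref{local}.
\end{proof}

The proof is the same in any dimension. The remarks below record what else it gives.

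\begin{remark}\label{split}
Smallness is needed only up to a bounded error. Suppose that $u=v+w$ on $(T-\epsilon,T)$,
where $\|v(t)\|_{\Bes}\le m_0$ and $\|w(t)\|_\infty\le K$ for some finite $K$. In the proof
above, $N/4$ is then replaced by $N/4+K$, so \eqref{bound} holds with $4K$ added to the
list on its right-hand side. Taking $w$ to be a fixed Schwartz function gives the
$L^\infty$ counterpart of May's criterion \cite{Ma03}.
\end{remark}

\begin{remark}\label{homog}
The theorem also holds, with $m_0/2$ in place of $m_0$, for the homogeneous seminorm
$\|f\|_{\hBes}=\sup_{j\in\nZ}2^{-j}\|\dot f_j\|_\infty$ used in \cite{HL17}. Here
$\dot f_j=\bigl(\chi(2^{-j}D)-\chi(2^{1-j}D)\bigr)f$ for all $j\in\nZ$. Indeed, if $f$ is
bounded and this seminorm is finite, then $f=v+c$, where $v=\sum_{j\in\nZ}\dot f_j$ and
$c$ is a constant vector. We have $\|v\|_{\Bes}\le2\|f\|_{\hBes}$, and the proof of Lemma
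\ref{heat}, summed over $\nZ$, gives $\|e^{r\Delta}v\|_\infty=O(r^{-1/2})$ as
$r\to\infty$. Decompose $u(t)$ in this way, apply $e^{r\Delta}$ to \eqref{duhamel}, and let
$r\to\infty$. The integral tends to $0$ by Lemma \ref{oseen}, so $c$ does not depend on
$t$. Now use Remark \ref{split} with $w=c$.
\end{remark}

\begin{remark}\label{single}
It is observed in \cite{FGL17} that smallness at one suitably chosen time is enough. This
also follows from \eqref{step}. Suppose that $u$ blows up at $T$. Let $M\ge1$, and let
$s<T$ be such that
\[
 L=\|u(s)\|_\infty\ge\frac1{8B}
 \qquad\text{and}\qquad
 \|u(t)\|_\infty\ge\frac LM\quad\text{for all } t\in(s,T).
\]
By Lemma \ref{local}, the first condition holds for all $s$ near $T$. The second holds at
escape times, with $M=1$, and at the delayed times used in \cite{FGL17}, with the constant
$M$ of that paper. Put $\tau=(8BML)^{-2}\le1$. By Lemma \ref{local}, $s+\tau<T$ and
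$|u|\le2L$ on $[s,s+\tau]$. Then \eqref{step} and Lemma \ref{heat} give
\[
 \frac LM\le\|u(s+\tau)\|_\infty\le8ABML\,\|u(s)\|_{\Bes}+\frac L{2M}.
\]
Thus blow-up forces $\|u(s)\|_{\Bes}\ge m_0/(2M^2)$ at every such time $s$.
\end{remark}

\end{document}
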